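# Effective Canonization

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the canonization theorem of Erdős and Rado, every function $f$ on the $n$-element subsets of $\mathbb N$ has an infinite canonical set. On such a set, two tuples get the same value exactly when they agree in a fixed set of places. For computable $f$, Mileti found a canonical set at level $\Pi^0_{2n-2}$ of the arithmetical hierarchy. The correct level was left open for every $n\ge 3$.

We show that it is $\Pi^0_n$. We also show that an oracle computes an infinite canonical set for every computable $f$ if and only if it has PA degree over $\emptyset^{(n-1)}$. So raising the exponent by one costs one Turing jump, rather than two.

## §0 Introduction

Soare's book [So] contains the background in computability. The standard facts that we use are listed at the start of §1.

Erdős and Rado [ErRa] proved that for every $f:[\mathbb N]^n\to\mathbb N$ there are an infinite $C\subseteq\mathbb N$ and a set $v\subseteq\{1,\dots,n\}$ such that, for $i_1<\dots<i_n$ and $j_1<\dots<j_n$ from $C$,

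$$f(i_1,\dots,i_n)=f(j_1,\dots,j_n)\iff i_\ell=j_\ell\ \text{ for all }\ell\in v .$$

Such a $C$ is called *canonical* for $f$. The problem is how complicated $C$ has to be when $f$ is computable.

For Ramsey's theorem, Jockusch [Jo] proved that a computable 2-colouring of $[\mathbb N]^n$ has an infinite $\Pi^0_n$ homogeneous set, and that for $n\ge2$ it need not have a $\Sigma^0_n$ one. The argument of Erdős and Rado colours $2n$-tuples, so it gives a $\Pi^0_{2n}$ canonical set. Write $P\gg Y$ when $P$ has PA degree over $Y$. Mileti [Mi] proved, for $n\ge 2$:

(i) every computable $f$ has an infinite $\Pi^0_{2n-2}$ canonical set, and every $P\gg\emptyset^{(2n-3)}$ computes an infinite canonical set;

(ii) for some computable $f$, every infinite canonical set $C$ satisfies $C\gg\emptyset^{(n-1)}$, so none is $\Sigma^0_n$.

The bounds meet only at $n=2$. Mileti left open whether the second jump that (i) spends on each further exponent is needed, and we know of no later improvement. We prove that it is not needed: (i) holds with $\Pi^0_n$ and $\emptyset^{(n-1)}$. By (ii), both bounds are optimal for every $n\ge2$.

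The plan comes from Shelah [Sh], who determined the number of exponentials in the finite canonization theorem. He lowers the arity one step at a time, paying one exponential per step. Whether $f$ depends on the coordinate being removed is not decided at that step. It is recorded by an auxiliary threshold function, and these functions are eliminated at the end. We do the same, with computably enumerable sets in the role of the thresholds.

Other ingredients also have precedents. Proving the infinite theorem by induction on the exponent, in order to bound its complexity, is the approach of [Mi]. The cohesive sets we need are due to Jockusch and Stephan [JoSt], and their use in Ramsey's theorem follows Cholak, Jockusch and Slaman [CJS]. Hummel and Jockusch [HuJo01] showed that computably enumerable colourings, like computable ones, have $\Pi^0_n$ homogeneous sets. Claim 1.8 below extends the $\Pi^0_2$ constructions of [Jo] and [Mi].

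## §1 The effective canonization theorem

**Notation.** We identify $u\in[A]^k$ with its increasing enumeration. We write $u<x$ if all members of $u$ are below $x$, and then $ux$ denotes $u\cup\{x\}$. The sets $A_{<x}$ and $A_{>x}$ have the obvious meaning. "Almost all" means all but finitely many, and "c.e." means computably enumerable.

An equivalence relation on $[C]^k$ is *canonical* if, for some $v\subseteq\{1,\dots,k\}$, two tuples are equivalent exactly when they agree at all places in $v$.

An infinite set $A$ is *$Y$-cohesive* if every $Y$-c.e. set contains either almost all members of $A$ or only finitely many.

The relation $P\gg Y$ means that every partial $Y$-computable function with values in $\{0,1\}$ has a total $P$-computable extension with values in $\{0,1\}$. It suffices to extend one universal such function, which we call $\theta^Y$. If $P\gg Y$ then $Y\le_T P$. Moreover, given two $\Pi^0_1(Y)$ statements of which at least one is true, $P$ can uniformly select a true one. No set satisfies $Y\gg Y$.

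Besides Post's theorem and the limit lemma, we use two classical results.

* *Low basis theorem* [JoSo]. For every $Y$ there is $Q\gg Y$ with $Q'\le_T Y'$.
* *Domination theorem* [Ma]. If $D\ge_T Y$ computes a function that eventually dominates every total $Y$-computable function, then $Y''\le_T D'$.

**1.1 Theorem (Effective Canonization).** *Let $n\ge2$, let $X\subseteq\mathbb N$, and let $f:[\mathbb N]^n\to\mathbb N$ be $X$-computable.* **Then**

1. *every $P\gg X^{(n-1)}$ computes an infinite set canonical for $f$;*
2. *some infinite set canonical for $f$ is $\Pi^0_n$ in $X$.*

Fact 1.9 shows that both parts are sharp. The exponent $n$ is fixed from now on.

**Explanation of the proof.** We descend through the arities $k=n,n-1,\dots,1$. At arity $k$ we have an equivalence relation on $k$-tuples. Sending the last coordinate to infinity along a cohesive set gives an equivalence relation on $(k-1)$-tuples, at the price of one jump.

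To recover the old relation from the new one, we must also know, for each $(k-1)$-tuple $u$, whether the class of $ux$ settles down as $x$ grows. The set of such $u$ is only c.e. in the new oracle, and deciding it would cost a second jump. We therefore carry it along undecided.

Each later limit turns a c.e. set into a co-c.e. set, or conversely, relative to the oracle that we pay for anyway. At arity 1 we are left with finitely many c.e. or co-c.e. sets of numbers, and these can be made constant with no further jump. For part (2), the last limit is replaced by a direct construction.

**1.2 Definition.** Let $1\le k\le n$.

1) A *$k$-system* on a set $C$ is a tuple $S=(E,Z^{k+1},\dots,Z^n)$, where $E$ is an equivalence relation on $[C]^k$ and each $Z^\ell\subseteq[C]^k$. Systems restrict to subsets of $C$ in the obvious way.

2) $S$ is *canonical on $C$* if $E$ is canonical on $[C]^k$, and each $Z^\ell$ either contains $[C]^k$ or is disjoint from it.

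3) A system on $\mathbb N$ is *$Y$-effective* if $E$ is $Y$-computable and each $Z^\ell$ is c.e. or co-c.e. in $Y$.

4) Let $k\ge2$. A $(k-1)$-system $S_*=(E_*,Z_*^k,\dots,Z_*^n)$ is a *reduct of $S$ on $C$* if the following hold for all $x\in C$, all $u,u'\in[C_{<x}]^{k-1}$ and all $w\in[C_{<x}]^k$:

* $(\alpha)$ $ux\mathrel E u'x$ iff $u\mathrel{E_*}u'$;
* $(\beta)$ $ux\in Z^\ell$ iff $u\in Z_*^\ell$, for $k<\ell\le n$;
* $(\gamma)$ if $u\in Z_*^k$, then $ux\mathrel E uy$ for every $y\in C$ with $u<y$;
* $(\delta)$ if $u\notin Z_*^k$, then $ux$ and $w$ are not $E$-equivalent.

A reduct on $C$ is also a reduct on every subset of $C$.

**1.3 Claim.** *Assume that $C$ is infinite, that $S_*$ is a reduct of $S$ on $C$, and that $S_*$ is canonical on $C$.* **Then** *$S$ is canonical on $C$.*

*Proof.* The requirement on the sets $Z^\ell$ follows from $(\beta)$. Let $v_*$ witness that $E_*$ is canonical, and consider two members $ua$ and $u'b$ of $[C]^k$.

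Suppose first that $[C]^{k-1}\subseteq Z_*^k$. Take $x\in C$ above $a$ and $b$. By $(\gamma)$ we have $ua\mathrel E ux$ and $u'b\mathrel E u'x$. So by $(\alpha)$, $ua\mathrel E u'b$ iff $u\mathrel{E_*}u'$. Thus $v=v_*$ works for $E$.

Now suppose that $[C]^{k-1}$ is disjoint from $Z_*^k$. If $a<b$, then $(\delta)$, applied with $x=b$ and $w=ua$, shows that $ua$ and $u'b$ are inequivalent. The case $b<a$ is symmetric. If $a=b$, then by $(\alpha)$ they are equivalent iff $u\mathrel{E_*}u'$. Thus $v=v_*\cup\{k\}$ works. $\square_{1.3}$

The next fact is from [JoSt]. We include a proof because we need cohesiveness for c.e. sets, and not only for computable ones.

**1.4 Fact.** *Assume that $B$ is infinite and $Y$-computable, and that $P\gg Y'$.* **Then** *there is a $Y$-cohesive $A\subseteq B$ with $(A\oplus Y)'\le_T P$.*

*Proof.* We may assume $Y''\not\le_T P$. Otherwise replace $P$ by some $Q\gg Y'$ with $Q'\le_T Y''$; then $Q\le_T P$ and $Y''\not\le_T Q$.

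Take $V\gg Y$ with $V'\le_T Y'$. There is a uniformly $V$-computable sequence of sets $R_0,R_1,\dots$ in which every $Y$-computable set occurs. Computably in $P$, we build finite sets $F_e$ and indices of infinite $V$-computable sets $B_e$ lying above $F_e$. Start with $F_0=\emptyset$ and $B_0=B$.

At step $e$, the statements "$B_e\cap R_e$ is infinite" and "$B_e\setminus R_e$ is infinite" are $\Pi^0_1(Y')$. So $P$ selects an infinite set $B^*$ among these two. Ask $Y'$ whether, for some finite $G\subseteq B^*$, the $e$-th machine with oracle $(F_e\cup G)\oplus Y$ halts on input $e$. If so, add such a $G$ to $F_e$, and delete from $B^*$ all numbers up to the larger of $\max G$ and the use. In either case, move the least remaining member of $B^*$ into the finite set. This gives $F_{e+1}$ and $B_{e+1}$.

Let $A=\bigcup_e F_e$. Then $e\in(A\oplus Y)'$ iff the answer at step $e$ was yes, so $(A\oplus Y)'\le_T P$. Also, every $Y$-computable set contains almost all of $A$ or only finitely much of it.

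Now let $W$ be $Y$-c.e., with enumeration $(W_s)$, and suppose that $A\cap W$ is infinite. Let $p(m)$ be the least $s$ such that $W_s$ contains a member of $A_{>m}$. The function $p$ is computable from $A\oplus Y$, and $Y''\not\le_T(A\oplus Y)'$. By the domination theorem there is an increasing $Y$-computable $g$ with $g(m)\ge p(m)$ for infinitely many $m$.

Hence the $Y$-computable set $\{x:x\in W_{g(x)}\}\subseteq W$ meets $A$ infinitely often. It therefore contains almost all of $A$, and so does $W$. $\square_{1.4}$

**1.5 Claim.** *Assume*

$(*)_1$ *$2\le k\le n$, $S$ is a $Y$-effective $k$-system, $A$ is $Y$-cohesive, and $Y_*=(A\oplus Y)'$.*

**Then** *we can find a $Y_*$-effective $(k-1)$-system $S_*$, and a relation "$x$ fits $F$" between numbers $x$ and finite sets $F$, such that:*

$(*)_2$

* (a) *for each $F$, almost all $x\in A$ fit $F$;*
* (b) *if each $x\in C$ fits some $F\supseteq C_{<x}$, then $S_*$ is a reduct of $S$ on $C$;*
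* (c) *$Y_*$ decides whether $x$ fits $F$, once it is told which members of $[F]^{k-1}$ lie in which sets $Z_*^\ell$. In particular, $Y_*'$ decides the relation.*

*Proof.* For $u,u'\in[\mathbb N]^{k-1}$ define:

* $u\mathrel{E_*}u'$ iff $ux\mathrel E u'x$ for almost all $x\in A$;
* for $\ell>k$, $u\in Z_*^\ell$ iff $ux\in Z^\ell$ for almost all $x\in A$;
* $u\in Z_*^k$ iff one $E$-class contains $ux$ for almost all $x\in A$. We call this class the *limit class* of $u$.

Clearly $E_*$ is an equivalence relation. By cohesiveness, the truth values of $ux\mathrel E u'x$ and of $ux\in Z^\ell$ are eventually constant as $x$ runs through $A$. So $E_*$ is $Y_*$-computable by the limit lemma.

Next,

$$u\in Z_*^k\iff \exists w\,\exists m\ \forall x\in A_{>m}\ (ux\mathrel E w).$$

This is $\Sigma^0_2(A\oplus Y)$, so $Z_*^k$ is c.e. in $Y_*$. When $u\in Z_*^k$, the oracle $Y_*$ finds a member $w$ of the limit class by searching for witnesses.

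Let $\ell>k$, and suppose that $Z^\ell$ is c.e. in $Y$. Since the truth value is eventually constant,

$$u\notin Z_*^\ell\iff\exists m\ \forall x\in A_{>m}\ (ux\notin Z^\ell).$$

This is again $\Sigma^0_2(A\oplus Y)$, so $Z_*^\ell$ is co-c.e. in $Y_*$. If $Z^\ell$ is co-c.e. in $Y$, the same argument applied to its complement shows that $Z_*^\ell$ is c.e. in $Y_*$. Hence $S_*$ is $Y_*$-effective.

Say that $x$ *fits* $F$ if $F<x$ and, for all $u,u'\in[F]^{k-1}$ and $w\in[F]^k$, clauses $(\alpha)$, $(\beta)$, $(\delta)$ hold together with

$(\gamma')$ if $u\in Z_*^k$, then $ux$ lies in the limit class of $u$.

Each instance of $(\alpha)$, $(\beta)$ or $(\gamma')$ holds for almost all $x\in A$, by the above. For $(\delta)$, let $u\notin Z_*^k$. The $Y$-computable set $\{x:ux\mathrel E w\}$ does not contain almost all of $A$, so it contains only finitely many members of $A$. This proves (a).

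Clause (b) holds because $(\gamma')$ for $x$ and for $y$ gives $(\gamma)$. For (c), note that $Y_*$ computes $E$ and $E_*$ and finds limit classes. It also decides the sets $Z^\ell$, because $Y'\le_T Y_*$. $\square_{1.5}$

**1.5A Remark.** The set $Z_*^k$ corresponds to the threshold function $h$ of [Sh]. It consists of those $u$ for which there is a threshold beyond which the class of $ux$ is constant. The definition of $S_*$ never requires us to compute this set, and that is where the jump is saved.

**1.6 Claim.** *Assume that $f:[\mathbb N]^n\to\mathbb N$ is $X$-computable.* **Then** *we can find sets $Y,A$, a 2-system $S$, and a relation "$x$ suits $F$" such that:*

$(*)_3$

* (a) *$A$ is infinite and $Y$-computable, and $S$ is $Y$-effective;*
* (b) *the relation "$x$ suits $F$" is $Y'$-decidable and implies $F<x$;*
* (c) *for each finite $F$, almost all $x\in A$ suit $F$;*

$(*)_4$

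* (a) *$Y'\le_T X^{(n-1)}$;*
* (b) *if $C$ is infinite, $S$ is canonical on $C$, and each $x\in C$ suits some $F\supseteq C_{<x}$, then $C$ is canonical for $f$.*

*Proof.* For $k=n,\dots,2$ we define a set $Y_k$ with $Y_k'\le_T X^{(n-k+1)}$, an infinite $Y_k$-computable set $A_k$, and a $Y_k$-effective $k$-system $S_k$.

Let $Y_n=X$ and $A_n=\mathbb N$. Let $S_n$ consist of the relation $f(u)=f(u')$.

Given these objects for some $k\ge3$, choose $Q\gg Y_k'$ with $Q'\le_T Y_k''$. Fact 1.4 gives a $Y_k$-cohesive set $A_{k-1}\subseteq A_k$ with

$$Y_{k-1}:=(A_{k-1}\oplus Y_k)'\le_T Q .$$

Hence $Y_{k-1}'\le_T Y_k''\le_T X^{(n-k+2)}$. Let $S_{k-1}$ be the system that Claim 1.5 produces from $S_k$ and $A_{k-1}$.

Put $(Y,A,S)=(Y_2,A_2,S_2)$. Say that $x$ *suits* $F$ if $F<x$ and $x$ fits $F$ in each of these $n-2$ applications of 1.5. Since $Y_n\le_T\dots\le_T Y_2$, clause $(*)_2$(c) gives $(*)_3$(b). Since $A_2\subseteq\dots\subseteq A_n$, clause $(*)_2$(a) gives $(*)_3$(c).

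If $C$ is as in $(*)_4$(b), then by $(*)_2$(b) each $S_{k-1}$ is a reduct of $S_k$ on $C$. By 1.3, the systems $S_3,\dots,S_n$ are in turn canonical on $C$. $\square_{1.6}$

It remains to descend from arity 2. We do this in two ways, one for each part of the theorem.

**1.7 Claim.** *Assume $(*)_3$, and let $P\gg Y'$.* **Then** *$P$ computes an infinite set $C$ such that $S$ is canonical on $C$ and each $x\in C$ suits $C_{<x}$.*

*Proof.* By 1.4 there is a $Y$-cohesive $A_*\subseteq A$ with $Y_*=(A_*\oplus Y)'\le_T P$. Let $S_*=(E_*,Z_*^2,\dots,Z_*^n)$ be the 1-system given by 1.5.

We first find an infinite $Y_*$-computable $B\subseteq A_*$ on which $S_*$ is canonical. Start with $B=A_*$. For each $\ell$ in turn, let $W$ be a $Y_*$-c.e. set that equals $Z_*^\ell$ or its complement. If $B\cap W$ is infinite, replace $B$ by an infinite $Y_*$-computable subset of $B\cap W$. Otherwise delete the finite set $B\cap W$ from $B$.

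After this, if some $E_*$-class has infinite intersection with $B$, pass to that intersection. Otherwise keep only the least member of $B$ in each class. We made only finitely many choices, so the final $B$ is $Y_*$-computable.

Now let $c_j$ be the least member of $B$ that both fits and suits $\{c_0,\dots,c_{j-1}\}$. It exists by $(*)_2$(a) and $(*)_3$(c). Membership in each $Z_*^\ell$ is constant on $B$, and $Y'\le_T Y_*$. So by $(*)_2$(c) and $(*)_3$(b), the sequence $(c_j)$ is $Y_*$-computable.

On $C=\{c_j:j\in\mathbb N\}$, the system $S_*$ is canonical and is a reduct of $S$. Apply 1.3. $\square_{1.7}$

**1.8 Claim.** *Assume $(*)_3$.* **Then** *there is an infinite set $C$, co-c.e. in $Y'$, such that $S$ is canonical on $C$ and each $x\in C$ suits some $F\supseteq C_{<x}$.*

*Proof.* Write $S=(E,Z^3,\dots,Z^n)$. Let $W^\ell$ be a $Y$-c.e. set that equals $Z^\ell$ or its complement. Let $K=Y''$, and fix a $Y'$-computable enumeration $K_0\subseteq K_1\subseteq\cdots$ of $K$ by finite sets.

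A *reservoir* is an infinite $Y$-c.e. subset of $A$, given by an index. To *test* a reservoir $R$ against a $Y$-c.e. set $R^+\subseteq R$ means the following.

* If $R^+$ is infinite, the outcome is 1, and $R$ is replaced by $R^+$.
* Otherwise the outcome is 0, and $R$ is replaced by $R_{>m}$, where $m$ is least with $R^+\subseteq[0,m]$.

The oracle $K$ determines the outcome. The search for $m$ needs only $Y'$, and it halts exactly when the outcome is 0.

*The construction.* Using $Y'$ and $K$ as separate oracles, we define numbers $d_0<d_1<\cdots$ and reservoirs $A=R_0\supseteq R_1\supseteq\cdots$.

At stage $j$, let $s_j$ be least such that $K_{s_j}$ contains every number that has so far been queried and found to be in $K$. Let $d_j$ be the least $x\in R_j$ such that

$(*)_5$

* (a) $x>s_j$, and $x$ suits $\{d_0,\dots,d_{j-1}\}$;
* (b) if $i<j$ and test (C) below had outcome 1 at stage $i$, then $\{d_i,x\}$ is not $E$-equivalent to any pair from $\{d_0,\dots,d_{j-1}\}$.

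This search makes no queries to $K$. Put $d=d_j$ and $R=(R_j)_{>d}$, and perform the following tests in order.

**(A)** For $i=0,1,\dots,j-1$, test $R$ against the set of $x\in R$ for which $\{d,x\}$ and $\{d_i,x\}$ are not $E$-equivalent. Stop at the first outcome 0, and let $\iota(j)$ be the corresponding $i$. If no outcome is 0, let $\iota(j)=\infty$.

**(B)** For $\ell=3,\dots,n$, test $R$ against $\{x\in R:\{d,x\}\in W^\ell\}$.

**(C)** Test $R$ against the set of $x\in R$ such that $\{d,x\}$ is not $E$-equivalent to $\{d,y\}$ for any $y$ enumerated into $R$ before $x$. If the outcome is 0, the pairs $\{d,x\}$ with $x\in R$ meet only finitely many classes. In that case, use $K$ to find a class that is met infinitely often, and keep only the corresponding $x$.

The resulting reservoir is $R_{j+1}$.

The number $d_j$ always exists. Indeed, $(*)_5$(a) holds for almost all $x\in R_j$. If (C) had outcome 1 at stage $i$, then the pairs $\{d_i,x\}$ with $x\in R_{i+1}$ are pairwise inequivalent. So $(*)_5$(b) excludes only finitely many $x$.

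*A reduct.* By induction on $j$ we have

$(*)_6$ for $i,i'\le j$, the truth values of $\{d_i,x\}\mathrel E\{d_{i'},x\}$ and of $\{d_i,x\}\in Z^\ell$ do not depend on $x\in R_{j+1}$.

Tests (A) and (B) give this directly, except for the comparison of $d_j$ with $d_i$ when $\iota(j)<i<j$. In that case $\{d_j,x\}\mathrel E\{d_{\iota(j)},x\}$ for all $x\in R_{j+1}$, so transitivity and the induction hypothesis apply.

Let $D=\{d_j:j\in\mathbb N\}$. The constant truth values in $(*)_6$ define an equivalence relation $E_*$ on $D$, and sets $Z_*^\ell\subseteq D$ for $\ell\ge3$. Put $d_j\in Z_*^2$ iff (C) had outcome 0 at stage $j$.

The resulting 1-system $S_*$ is a reduct of $S$ on $D$. Clauses $(\alpha)$ and $(\beta)$ follow from $(*)_6$, clause $(\gamma)$ from (C), and clause $(\delta)$ from $(*)_5$(b). Note also that $\iota(j)$ is the least $i<j$ with $d_i\mathrel{E_*}d_j$, and is $\infty$ if there is none.

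*The set $C$.* Let the *type* $t(j)$ consist of $\iota(j)$, followed by the $n-1$ outcomes of (B) and (C) at stage $j$. Order the types lexicographically.

There are a type $\tau$ and a number $j_0$ such that $t(j)=\tau$ for infinitely many $j$, and $t(j)\le\tau$ for all $j\ge j_0$. To see this, suppose first that $\iota(j)=\infty$ infinitely often. The types beginning with $\infty$ are finite in number and lie above all others, so we take the largest of them that occurs infinitely often. Otherwise $E_*$ has finitely many classes. Then only finitely many types occur, and we again take the largest one that occurs infinitely often.

If the first entry of $\tau$ is finite, take $j_0$ larger than that entry. Let

$$C=\{d_j: j\ge j_0,\ t(j)=\tau\}.$$

On $C$, the relation $E_*$ is equality if $\tau$ begins with $\infty$, and it has a single class otherwise. Membership in each $Z_*^\ell$ is constant on $C$. So $S$ is canonical on $C$ by 1.3. The requirement about suiting holds by $(*)_5$(a).

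*The complexity of $C$.* We first check that

$(*)_7$ there is a $Y'$-computable procedure which, given $j\ge j_0$, the numbers $d_0,\dots,d_j$ and the index of $R_j$, halts iff $t(j)<\tau$.

Let $\sigma$ be the string of outcomes that would give type $\tau$ at stage $j$. The procedure follows $\sigma$ through the tests. Where $\sigma$ has a 0, it waits for the bound $m$, and then continues with $R_{>m}$. Where $\sigma$ has a 1, it continues with $R^+$ without checking, and starts a parallel search for a bound on $R^+$. It halts as soon as one of these parallel searches succeeds.

If the true outcomes are $\sigma$, no parallel search succeeds. Otherwise consider the first place where the true outcome differs from $\sigma$; the procedure is correct up to that place. If the true outcome there is 0, then $t(j)<\tau$, and the search started there succeeds. If it is 1, then $t(j)>\tau$, the procedure waits there forever, and no earlier search succeeds. This proves $(*)_7$.

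Given $x$, simulate the whole construction, answering queries to $K$ according to $K_x$, until some $d_j\ge x$ is named. The simulation needs only $Y'$. *Reject* $x$ if any of the following is observed:

1. the simulation queries a number in $K\setminus K_x$;
2. it names $d_j>x$, or it names $d_j=x$ with $j<j_0$;
3. it names $d_j=x$ with $j\ge j_0$, and the procedure of $(*)_7$ halts on the simulated data.

The set of rejected numbers is c.e. in $Y'$. We show that it is the complement of $C$.

Suppose $x=d_j\in C$. Since $x>s_j$, the set $K_x$ answers correctly all queries made before $d_j$ is named. So the simulation agrees with the true construction and names $d_j=x$. As $j\ge j_0$ and $t(j)=\tau$, the number $x$ is not rejected.

Suppose $x\notin C$. If the simulation ever departs from the true construction, it first does so at a query in $K\setminus K_x$, and (1) occurs. Otherwise it names the true least $d_j\ge x$. Then $d_j>x$, or $j<j_0$, or $t(j)<\tau$. So (2) or (3) occurs. $\square_{1.8}$

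The lower bound is Mileti's [Mi]. We give the short proof for completeness. Recall that $f$ is *regressive* if $f(u)<\min u$ whenever $\min u>0$. A set $C$ is *min-homogeneous* for $f$ if $f(u)$ depends only on $\min u$ for $u\in[C]^n$.

**1.9 Fact.** *For every $X$ there is an $X$-computable regressive $f:[\mathbb N]^n\to\mathbb N$ such that $C\oplus X\gg X^{(n-1)}$ for every infinite min-homogeneous $C$. Every infinite canonical set for this $f$ is min-homogeneous, and none is $\Sigma^0_n$ in $X$.*

*Proof.* Let $\theta=\theta^{X^{(n-1)}}$. Run the computation of $\theta(e)$ for $s$ steps, using stage $s$ of an $X^{(n-2)}$-computable enumeration of $X^{(n-1)}$ as the oracle. Output 0 if no value in $\{0,1\}$ appears. This defines an $X^{(n-2)}$-computable function of $(e,s)$ that tends to $\theta(e)$ whenever $\theta(e)$ is defined.

Applying the limit lemma $n-2$ times, we get an $X$-computable $g$ with values in $\{0,1\}$ such that

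$$\lim_{s_2}\cdots\lim_{s_n}g(e,s_2,\dots,s_n)=\theta(e)\qquad\text{whenever }\theta(e)\text{ is defined.}$$

For $a<s_2<\dots<s_n$ put

$$f(a,s_2,\dots,s_n)=\sum_{e:\,2^{e+1}\le a}2^e\,g(e,s_2,\dots,s_n).$$

This function is regressive. Let $C$ be infinite and min-homogeneous. Given $e$, take any $u\in[C]^n$ with $\min u\ge2^{e+1}$, and output the $e$-th binary digit of $f(u)$. This digit does not change if we replace the last $n-1$ members of $u$ by successively large members of $C$. So it equals $\theta(e)$ whenever $\theta(e)$ is defined. Hence $C\oplus X\gg X^{(n-1)}$.

On tuples with a fixed minimum, $f$ takes finitely many values. So an infinite canonical set has $v\subseteq\{1\}$, and is min-homogeneous. An infinite $\Sigma^0_n(X)$ canonical set would have an infinite $X^{(n-1)}$-computable subset. That subset would give $X^{(n-1)}\gg X^{(n-1)}$, which is impossible. $\square_{1.9}$

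**1.10 Proof of Theorem 1.1.** Apply 1.6 to $f$, obtaining $Y$, $A$, $S$ and the relation "suits", with $Y'\le_T X^{(n-1)}$.

For part (1), $P\gg X^{(n-1)}$ implies $P\gg Y'$. So 1.7 gives an infinite $C\le_T P$, and $C$ is canonical for $f$ by $(*)_4$(b).

For part (2), take $C$ from 1.8. It is canonical for $f$ by $(*)_4$(b). Its complement is c.e. in $Y'$, hence in $X^{(n-1)}$. By Post's theorem, $C$ is $\Pi^0_n$ in $X$. $\square_{1.1}$

**1.11 Remarks.** 1) By 1.1(1) and 1.9, a set $P$ computes an infinite canonical set for every computable $f:[\mathbb N]^n\to\mathbb N$ if and only if $P\gg\emptyset^{(n-1)}$.

2) By the low basis theorem, every computable $f$ has an infinite canonical set $C$ with $C'\le_T\emptyset^{(n)}$. For the function in 1.9 with $X=\emptyset$, every infinite canonical set has $C'\ge_T\emptyset^{(n)}$.

3) At each exponent $n\ge2$, the canonization theorem is computably equivalent to its special case, the regressive function theorem of Kanamori and McAloon [KaMc]. Indeed, given $f$, form the regressive function of 1.9 with $X=f$. Any infinite min-homogeneous set for that function, together with $f$, computes an infinite canonical set for $f$.
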